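\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\htop}{h_{top}}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title{The exact entropy of irregular points that are not uniformly hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Tian proved that five classes of points that are not uniformly hyperbolic have topological entropy at least that of any hyperbolic ergodic measure with non-hyperbolic support. For three of the classes they assumed uniform separation. We remove this assumption in every dimension, and we show that on surfaces the bound is optimal. For a $C^{1+\alpha}$ surface diffeomorphism, the entropy of each class, and of the set of all points that are not uniformly hyperbolic, equals the supremum of the entropies of the ergodic measures with non-hyperbolic support. For the set of all such points the formula holds in class $C^1$. It fails for $C^\infty$ diffeomorphisms in every dimension greater than two.
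\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$. For $x\in M$, let $V_f(x)$ be the set of accumulation points of the empirical measures $\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$. The irregular set
$$IR(f)=\{x\in M: V_f(x)\text{ has more than one element}\}$$
is null for all invariant measures, yet it is often large in the sense of Bowen's topological entropy. It has full entropy for the full shift \cite{PP} and for horseshoes and conformal repellers \cite{BS}. Through Katok's horseshoes \cite{Kat}, its entropy is at least that of any hyperbolic ergodic measure when $f$ is $C^{1+\alpha}$; see \cite{BNRR,GPS}. The irregular points found in this way lie in hyperbolic sets. Hou and Tian \cite{HT} asked how much entropy is carried by the others.

We fix some notation to state their result. Write $S_\mu$ for the support of a measure $\mu$, and $\omega(x)$ for the $\omega$-limit set of $x$. An ergodic measure is \emph{hyperbolic} if its Lyapunov exponents are nonzero and of both signs. A point $x$ is \emph{uniformly hyperbolic} if $\omega(x)$ is a hyperbolic set. (In \cite{HT} the closure of the forward orbit is used, which is the same set when $x$ is recurrent.) Let $NH(f)$ be the set of points that are not uniformly hyperbolic. The recurrent points of $NH(f)$ are divided into five classes:
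\begin{itemize}
\item[$Z_1$:] $x$ is irregular, and all measures in $V_f(x)$ have hyperbolic support;
\item[$Z_2$:] $V_f(x)$ is a single measure, with hyperbolic support;
\item[$Z_3$:] $V_f(x)$ contains a measure with hyperbolic support and a measure with non-hyperbolic support (so $x$ is irregular);
\item[$Z_4$:] $x$ is irregular, and no measure in $V_f(x)$ has hyperbolic support;
\item[$Z_5$:] $V_f(x)$ is a single measure, with non-hyperbolic support.
\end{itemize}

\begin{Thm}[\cite{HT}]\label{thm-HT}
Let $f$ be $C^{1+\alpha}$, and let $\mu$ be a hyperbolic ergodic measure with non-hyperbolic support. Then $\htop(f,Z_i)\ge h_\mu(f)$ for $i=1,2$. If $f$ has the uniform separation property, the same holds for $i=3,4,5$.
\end{Thm}

Uniform separation comes from the theory of saturated sets of Pfister and Sullivan \cite{PS}. It follows from asymptotic entropy expansiveness, and it is still used in that form in the recent version of the theory for flows \cite{HTWZ}. Two questions remain after Theorem \ref{thm-HT}: whether this hypothesis is needed, and what the entropies actually are.

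Our first result removes the hypothesis. As in \cite{HT}, it is stated for the homoclinic class $H(p)$ of a hyperbolic periodic point $p$ of a $C^1$ diffeomorphism.

\begin{maintheorem}\label{thmA}
Let $f$ be a $C^1$ diffeomorphism and let $H(p)$ be a homoclinic class that is not hyperbolic. Let $\Lambda$ be a chain transitive hyperbolic set containing a periodic point homoclinically related to $p$. Then:
\begin{description}
\item[(a)] $\htop(f,Z_i\cap\{x:\omega(x)=H(p)\})\ge \htop(f,\Lambda)$ for $i=1,\dots,5$;
\item[(b)] if $0\le h<\htop(f,\Lambda)$, there is an ergodic measure $\nu$ with $S_\nu=H(p)$ and $h_\nu(f)>h$.
\end{description}
\end{maintheorem}

For locally maximal $\Lambda$, the cases $i=1,2$ of (a) are in \cite{HT}. Ergodic measures with full support in a homoclinic class were constructed earlier in \cite{ABC}; what we need from (b) is the entropy bound.

\begin{maincorollary}\label{corA}
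Let $f$ be $C^{1+\alpha}$, and let $\mu$ be a hyperbolic ergodic measure with non-hyperbolic support. Then $\htop(f,Z_i)\ge h_\mu(f)$ for $i=1,\dots,5$. If $S_\mu=M$, each $Z_i$ may be replaced by its subset of points with dense forward orbit.
\end{maincorollary}

Our main result answers the second question on surfaces. With the convention $\sup\emptyset=0$, put
$$h^*(f)=\sup\{h_\mu(f):\mu\text{ is ergodic and }S_\mu\text{ is not hyperbolic}\},\qquad L^*(f)=\overline{\bigcup_{x\in NH(f)}\omega(x)}.$$

\begin{maintheorem}\label{thmB}
Let $f$ be a $C^1$ diffeomorphism of a closed surface. Then
\begin{equation}\label{eq-VP}
\htop(f,NH(f))=\htop(f,L^*(f))=h^*(f).
\end{equation}
If $f$ is $C^{1+\alpha}$, then moreover, for $i=1,\dots,5$,
$$\htop(f,Z_i)=\htop(f,NH(f)\cap IR(f))=h^*(f)=\sup\{\htop(f,H(p)):H(p)\text{ is not hyperbolic}\}.$$
\end{maintheorem}

The upper bound in \eqref{eq-VP} does not follow from the usual variational principle. An orbit can spend almost all of its time near a basic set of large entropy, and be non-hyperbolic only because of rare excursions that none of its limit measures detects. We show that on a surface a single excursion, starting and ending near a typical point of the basic set, already produces ergodic measures with non-hyperbolic support and almost the same entropy.

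If $f$ is transitive and not Anosov, then $L^*(f)=M$. This gives the following consequence, in which no assumption on measures of large entropy is left (compare \cite[Corollary A]{HT}).

\begin{maincorollary}\label{corB}
If a transitive $C^{1+\alpha}$ diffeomorphism of a closed surface is not Anosov, then $\htop(f,Z_i)=\htop(f)$ for $i=1,\dots,5$.
\end{maincorollary}

The restriction to surfaces is necessary. For the product of a linear Anosov map of $\mathbb T^2$ with the identity of the circle, $Z_1,Z_2,Z_3$ are empty while $Z_5$ has positive entropy. Formula \eqref{eq-VP} also fails, in a strong way.

\begin{maintheorem}\label{thmC}
For every $d\ge3$ there is a $C^\infty$ diffeomorphism $F$ of a closed $d$-manifold such that one hyperbolic set carries all invariant measures of $F$, and yet
$$\htop(F,NH(F)\cap IR(F))>0=h^*(F).$$
\end{maintheorem}

\begin{Rem}
The hypothesis $C^{1+\alpha}$ in Theorem \ref{thmB} is used only for Katok's theorem. We do not know whether $Z_1,\dots,Z_4$ have entropy $h^*(f)$ for all $C^1$ surface diffeomorphisms. The points constructed for Theorem \ref{thmC} are not recurrent.
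\end{Rem}

Several tools are borrowed. Obtaining symbolic dynamics from stretched paths is the method of topological horseshoes \cite{BW,KY}. Quadrilaterals bounded by stable and unstable arcs were used to force crossings by Buzzi, Crovisier and Sarig \cite{BCS}. Lin and Tian \cite[Section 3]{LT} turn such crossings into passages for paths, without transversality, to prove that a transitive surface diffeomorphism of positive entropy has at most one measure of maximal entropy. Steps 2 and 3 of Proposition \ref{prop-isolation} are close to their argument. The additional points here are that the crossing can be made to leave an isolating neighbourhood, and that it then yields measures with non-hyperbolic support. The increasing return times in Theorem \ref{thmC} imitate Bowen's heteroclinic attractor \cite{Tak}.

\textbf{Organization of this paper.} Section \ref{sec-pre} collects facts on entropy and hyperbolic sets. Section \ref{sec-free} gives an abstract construction of ergodic measures from freely concatenated orbit segments. Theorem \ref{thmA} and Corollary \ref{corA} are proved in Section \ref{sec-A}, Theorem \ref{thmB} in Section \ref{sec-B}, and Theorem \ref{thmC} in Section \ref{sec-C}.

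\section{Preliminaries}\label{sec-pre}

We write $\N=\{1,2,\dots\}$.

\subsection{Entropy}
Let $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$, and let $B_n(x,\eps)$ be the open $\eps$-ball for $d_n$. For $Y\subset M$, let $m(Y,s,\eps,N)$ be the infimum of $\sum_je^{-sn_j}$ over the countable covers of $Y$ by balls $B_{n_j}(x_j,\eps)$ with $n_j\ge N$. Then $\htop(f,Y)$ is the infimum of those $s\geq0$ for which $\lim_{\eps\to0}\lim_{N\to\infty}m(Y,s,\eps,N)=0$. It is monotone in $Y$, the entropy of a finite union is the largest of the entropies, and on compact invariant sets it is the usual topological entropy.

\begin{Lem}[{\cite[Theorems 1 and 2]{Bow}}]\label{lem-Bowen}
\begin{description}
\item[(1)] If $\mu$ is invariant and $\mu(Y)=1$, then $\htop(f,Y)\ge h_\mu(f)$.
\item[(2)] The set of $x$ such that some $\mu\in V_f(x)$ has $h_\mu(f)\le t$ has entropy at most $t$.
\end{description}
\end{Lem}

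The next lemma is a form of the mass distribution principle.

\begin{Lem}\label{lem-mass}
Let $A_0$ be finite and let $\mathbb P$ be the uniform Bernoulli measure on $A_0^{\N}$. Let $x_\ba\in Y$ be given for $\mathbb P$-almost every $\ba$. Suppose that there are $\eps>0$ and finite sets $F_T\subset\N$ such that $d_T(x_\ba,x_{\ba'})<2\eps$ implies $\ba|_{F_T}=\ba'|_{F_T}$. Then
$$\htop(f,Y)\ge\liminf_{T\to\infty}\frac{|F_T|}{T}\log|A_0|.$$
\end{Lem}

\begin{proof}
Let $s$ be smaller than the right side. For large $T$, the sequences $\ba$ with $x_\ba$ in a given ball $B_T(x,\eps)$ lie in one cylinder of measure $|A_0|^{-|F_T|}\le e^{-sT}$. For a cover of $Y$, these cylinders cover a set of full measure. Hence $m(Y,s,\eps,N)\ge1$ for large $N$.
\end{proof}

\subsection{Hyperbolic sets}\label{sub-hyp}
We use the standard theory as in \cite[Chapters 6 and 18]{KH}. Hyperbolic sets are compact and invariant. A finite union of hyperbolic sets is hyperbolic, and so is the maximal invariant set in a small neighbourhood of one. The class $H(p)$ is the closure of the periodic points homoclinically related to $p$. It is also the closure of the transverse intersections of the stable and unstable manifolds of the orbit of $p$, and it is the $\omega$-limit set of one of its points.

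A \emph{$\theta$-chain} is a sequence $(v_0,\dots,v_n)$ with $d(fv_j,v_{j+1})<\theta$. A compact invariant set is \emph{chain transitive} if any two of its points are joined by a $\theta$-chain inside it, for every $\theta>0$. All $\omega$-limit sets are chain transitive, and in particular so are the supports of ergodic measures.

\begin{Lem}\label{lem-chain}
Let $\Lambda$ be a chain transitive hyperbolic set.
\begin{description}
\item[(1)] $\Lambda$ lies in the closure of the periodic points. It also lies in a chain transitive hyperbolic set that contains a periodic point.
\item[(2)] If $p\in\Lambda$ is periodic, then $\Lambda\subset H(p)$.
\item[(3)] If $\Lambda$ is a homoclinic class, then it is locally maximal.
\end{description}
\end{Lem}

\begin{proof}
Fine closed chains in $\Lambda$ are shadowed by periodic orbits in a fixed hyperbolic set containing $\Lambda$. This gives the first claim of (1). Two periodic orbits in that set which come close to each other are homoclinically related. So (2) follows by taking closed chains through $p$ and a given point of $\Lambda$. For the second claim of (1), take such a periodic point $p$ close to some $z\in\Lambda$. Add to $\Lambda$ the orbits of $p$ and of the two points $W^s_{loc}(p)\cap W^u_{loc}(z)$ and $W^u_{loc}(p)\cap W^s_{loc}(z)$. The result is compact, chain transitive and close to $\Lambda$, hence hyperbolic. In (3), transverse intersections between the invariant manifolds of homoclinically related periodic points belong to the class. By density of these periodic points, $\Lambda$ has local product structure, which implies local maximality.
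\end{proof}

\begin{Lem}\label{lem-count}
Let $\Lambda$ be a chain transitive hyperbolic set and let $\eps>0$ be small enough. For any $v,v'\in\Lambda$, $\theta>0$ and $h<\htop(f,\Lambda)$, there are arbitrarily large $n$ with the following property. There are more than $e^{nh}$ $\theta$-chains $(v_0,\dots,v_n)$ in $\Lambda$ from $v$ to $v'$, any two of which are more than $5\eps$ apart at some index $j<n$.
\end{Lem}

\begin{proof}
By expansivity, the maximal cardinality of an $(m,5\eps)$-separated subset of $\Lambda$ has exponential growth rate $\htop(f,\Lambda)$. By compactness, any two points of $\Lambda$ are joined by a $\theta$-chain of length at most some $N$. Extend the orbit segments of a separated set at both ends to chains from $v$ to $v'$. Keep those for which the two added lengths take their most frequent pair of values. This loses a factor of at most $N^2$.
\end{proof}

We also recall the usual charts. Let $\Lambda$ be a hyperbolic set with both bundles nonzero, and use an adapted metric. For $v\in\Lambda$ let
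$$B_v=\exp_v\{(x,y)\in E^u_v\times E^s_v:|x|\le r,\ |y|\le r\}.$$
We use $(x,y)$, with the maximum norm, as coordinates near $v$. There is $\lambda_0<1$ such that, given small $\eps,\tau>0$, for every small enough $r$ there is $\theta>0$ with the following properties.
\begin{description}
\item[(H1)] Each $B_v$ has diameter less than $\eps$. If $v,v'\in\Lambda$ and $d(fv,v')<\theta$, then on $B_v$, in the coordinates at $v$ and $v'$,
$$f(x,y)=(L^ux,L^sy)+R(x,y),$$
where $L^u,L^s$ are linear, $\|(L^u)^{-1}\|,\|L^s\|\le\lambda_0$, $|R(0)|\le\tau r$ and $\|DR\|\le\tau$. The symmetric statement holds for $f^{-1}$ on $B_{v'}$.
\item[(H2)] If $z,v\in\Lambda$ and $d(z,v)<\theta$, then $z\in B_v$. The sets $W^s_\eps(z)\cap B_v$ and $W^u_\eps(z)\cap B_v$ are graphs $x=s_z(y)$ and $y=u_z(x)$ over the full balls of radius $r$. These functions are $C^1$, $\tau$-Lipschitz and bounded by $2\tau r$, and they depend continuously on $z$. Two graphs of the same kind are equal or disjoint.
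\end{description}
Here $W^s_\eps(z)$ and $W^u_\eps(z)$ consist of the points whose forward, respectively backward, orbit stays within $\eps$ of that of $z$. We always take $\tau\le1/20$, and small in terms of $\lambda_0$ and $\|Df^{\pm1}\|$.

\subsection{Hyperbolic measures}
We use Katok's theorem in the following form; see \cite{Kat}, \cite[Supplement]{KH} and \cite[Section 2]{BCS}.

\begin{Thm}\label{thm-Katok}
Let $f$ be $C^{1+\alpha}$, let $\mu$ be a non-atomic hyperbolic ergodic measure, and let $\eta>0$. There are a hyperbolic periodic point $p$ and a transitive hyperbolic set $\Lambda\ni p$ such that $S_\mu\subset H(p)$ and $\htop(f,\Lambda)>h_\mu(f)-\eta$.
\end{Thm}

On a surface, every ergodic measure of positive entropy is non-atomic and hyperbolic, by Ruelle's inequality \cite{Ru} for $f$ and $f^{-1}$.

\section{Free alphabets}\label{sec-free}

In this section $f$ is a homeomorphism of a compact metric space $X$.

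\begin{Def}
An \emph{alphabet} is a countable set $A$, with a compact set $K_a\subset X$ and a length $n_a\in\N$ for each $a\in A$. A point $x$ \emph{realizes} the word $a_1a_2\cdots$ if $f^{n_{a_1}+\dots+n_{a_{i-1}}}(x)\in K_{a_i}$ for every $i$. Two-sided words are treated in the same way, with $a_0$ starting at time $0$. The alphabet is \emph{free} if every finite word is realized.
\end{Def}

By compactness, every one-sided or two-sided infinite word in a free alphabet is realized. The following criterion is immediate by induction on the number of letters.

\begin{Lem}\label{lem-free}
Let $\cD$ be a nonempty family of nonempty sets. Suppose that for all $a\in A$ and $D\in\cD$ there is $D'\subset D\cap K_a$ with $f^{n_a}(D')\in\cD$. Then, for every finite word of total length $N$, each $D\in\cD$ has a subset $D'$ whose points realize the word and such that $f^N(D')\in\cD$. In particular $A$ is free.
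\end{Lem}

Realizations need not be unique, and different words may have the same realization. Even so, one finite set of separated letters controls the entropy.

\begin{Prop}\label{prop-measure}
Let $A$ be a free alphabet. Let $A_0\subsetneq A$ be a nonempty finite set of letters of the same length $n$ whose sets $K_a$ are pairwise disjoint. For every $h<\frac1n\log|A_0|$ there is an ergodic measure $\nu$ with $h_\nu(f)>h$ and $\nu(K_a)>0$ for all $a\in A$.
\end{Prop}

\begin{proof}
Fix a positive probability vector $q'$ on $A\setminus A_0$ with finite entropy and $\sum q'_an_a<\infty$. For $0<t<1$, put $q_a=(1-t)/|A_0|$ on $A_0$ and $q_a=tq'_a$ elsewhere. Then $\bar n=\sum q_an_a$ tends to $n$ as $t\to0$. Let $(\Omega,S,P)$ be the tower over the Bernoulli shift $(A^\Z,q^\Z)$ with height $n_{a_0}$, so that $\Omega=\{(\ba,j):0\le j<n_{a_0}\}$. It is ergodic, and its entropy is $H(q)/\bar n$ by Abramov's formula, where $H(q)=-\sum q_a\log q_a$.

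The set
$$Y=\{(\ba,j,x)\in\Omega\times X: f^{-j}(x)\text{ realizes }\ba\}$$
is closed and invariant under $S\times f$. Its fibres over $\Omega$ are nonempty and compact. Lift $P$ to $Y$ by a Borel section, and take Ces\`aro averages of the iterates of the lift. All the averages have marginal $P$, so they form a tight family. Any limit is an invariant measure on $Y$ with marginal $P$. Since $P$ is ergodic, almost every ergodic component also has marginal $P$. Let $\hat\nu$ be such a component, and let $\nu$ be its projection to $X$. Then $\nu$ is ergodic and $\nu(K_a)\ge P(a_0=a,\,j=0)>0$.

Merging the letters of $A_0$ into one letter defines a factor $\Omega'$ of the tower, with entropy $\big(H(q)-(1-t)\log|A_0|\big)/\bar n$. The natural map $Y\to\Omega'\times X$ is injective. Indeed, a point of $\Omega'$ gives the starting times of all the letters, and the orbit of $x$ then identifies the letters of $A_0$ because their sets are disjoint. Therefore
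$$\frac{H(q)}{\bar n}\le h_{\hat\nu}(S\times f)\le\frac{H(q)-(1-t)\log|A_0|}{\bar n}+h_\nu(f).$$
So $h_\nu(f)\ge(1-t)\log|A_0|/\bar n$, which exceeds $h$ for small $t$.
\end{proof}

\section{Homoclinic classes and hyperbolic measures: proofs of Theorem \ref{thmA} and Corollary \ref{corA}}\label{sec-A}

\subsection{Proof of Theorem \ref{thmA}}
We may assume that $p\in\Lambda$ and $\htop(f,\Lambda)>0$. Write $H=H(p)$ and fix $0<h<\htop(f,\Lambda)$. Take $\eps$ small enough for Lemma \ref{lem-count} and for (H1) and (H2). We also require that the maximal invariant set $\hat\Lambda$ in the closed $\eps$-neighbourhood of $\Lambda$ is hyperbolic, and that two orbits in $\hat\Lambda$ which stay $2\eps$-close coincide.

\smallskip
\textbf{Step 1: a free alphabet in $H$.}
A \emph{$u$-disc at $v\in\Lambda$} is the graph in $B_v$ of a $C^1$ function $y=g(x)$, $|x|\le r$, with $\|Dg\|\le1/2$. By (H1) and the graph transform, if $d(fv,v')<\theta$ then the image of a $u$-disc at $v$ contains a $u$-disc at $v'$. Let $\cD$ be the family of $u$-discs at $p$.

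Let $A_0$ be a set of more than $e^{nh}$ chains $a=(v_0,\dots,v_n)$ from $p$ to $p$, given by Lemma \ref{lem-count}. Put $n_a=n$ and
$$K_a=\{x:d(f^jx,v_j)\le\eps\text{ for }0\le j<n\}.$$
These letters satisfy the hypothesis of Lemma \ref{lem-free}. Points in different sets $K_a$ are more than $3\eps$ apart for $d_n$.

Next choose open sets $V_1,V_2,\dots$ meeting $H$, such that each open set meeting $H$ contains some $\overline{V_k}$. Each $V_k$ contains a transverse homoclinic point of the orbit of $p$. By the inclination lemma, there are a small disc $\Delta\subset V_k$ around that point, in the unstable manifold of the orbit of $p$, and $j'\in\N$, such that the $f^{j'}$-image of any disc $C^1$-close to $\Delta$ contains an element of $\cD$. The graph transforms of $D\in\cD$ along the orbit of $p$ converge in the $C^1$ topology to the local unstable manifolds, uniformly in $D$. Hence there is $j\in\N$ such that, for every $D\in\cD$, the set $f^j(D)$ contains a disc in $V_k$ as close to $\Delta$ as required. Define a letter $c_k$ of length $\ell_k=j+j'$ by $K_{c_k}=f^{-j}(\overline{V_k})$. It also satisfies the hypothesis of Lemma \ref{lem-free}.

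Let $A=A_0\cup\{c_1,c_2,\dots\}$. Apply Lemma \ref{lem-free} to a finite word and to $D=W^u_\eps(p)\cap B_p$. The final $u$-disc meets $W^s_\eps(p)$ transversely, so the word is realized by a point of $H$. Thus $A$ is a free alphabet for $f|_H$, with the sets $K_a\cap H$.

\smallskip
\textbf{Step 2: item (b) and the class $Z_5$.}
Proposition \ref{prop-measure} gives an ergodic measure $\nu$ on $H$ with $h_\nu(f)>h$ and $\nu(\overline{V_k})>0$ for all $k$. So $S_\nu=H$, which proves (b). Almost every point for $\nu$ belongs to $Z_5$ and has $\omega$-limit set $H$. By Lemma \ref{lem-Bowen}(1), letting $h$ increase to $\htop(f,\Lambda)$ proves (a) for $i=5$.

\smallskip
\textbf{Step 3: sets of large entropy.}
Fix $0<t<1/2$ and a letter $a_*\in A_0$. Choose powers of two $2\le m_1<m_2<\cdots$ with $\sum_k2\ell_k/m_k<t$. The progressions $P_k=\{i\in\N:i\equiv m_k/2\pmod{m_k}\}$ are disjoint, and $|P_k\cap[1,i]|\le2i/m_k$ for all $i$.

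Let $I,J\subset\N$, where $J$ has upper density at most $t$. For $\ba\in A_0^\N$, define a word $\hat\ba$ by
$$\hat a_i=\begin{cases}a_*,&i\in J,\\ c_k,&i\in(I\cap P_k)\setminus J,\\ a_i,&\text{otherwise.}\end{cases}$$
Call the positions of the third kind \emph{free}. Choose a realization $x_\ba\in H$ of $\hat\ba$. Let $T_i$ be the total length of the first $i$ letters, and let $C_i$ be the total length of the letters $c_k$ among them. Neither depends on $\ba$, and
\begin{equation}\label{eq-C}
C_i\le\sum_k\ell_k\min\{|I\cap[1,i]|,\,2i/m_k\}\le ti,\qquad i\le T_i\le(n+t)i .
\end{equation}
At least $(1-2t-o(1))i$ of the first $i$ positions are free. Apply Lemma \ref{lem-mass}, with $F_T$ the set of free positions $i$ such that $T_i\le T$. For every set $W\subset A_0^\N$ of full measure we get
\begin{equation}\label{eq-ent}
\htop(f,\{x_\ba:\ba\in W\})\ge\frac{1-2t}{n+t}\log|A_0|\ge\frac{1-2t}{1+t}\,h>0.
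\end{equation}

The following facts describe the points $x_\ba$.
\begin{description}
\item[(i)] If $I\setminus J$ contains arbitrarily long intervals, then every $c_k$ occurs infinitely often. Hence $\omega(x_\ba)=H$, and $x_\ba$ is a recurrent point of $NH(f)$.
\item[(ii)] Suppose that $|I\cap[1,i]|/i\to0$ along a subsequence. Then $C_i/i\to0$ along it, by \eqref{eq-C} and dominated convergence. The corresponding limit measures at the times $T_i$ are carried by the closed $\eps$-neighbourhood of $\Lambda$, hence by $\hat\Lambda$. If $I$ has density zero, this applies to all of $V_f(x_\ba)$, since the letters $c_k$ occupy at most $C_{i+1}=o(T)$ of the first $T\in[T_i,T_{i+1})$ steps.
\item[(iii)] Suppose that, along a subsequence, every set $(I\cap P_k)\setminus J$ has positive lower density in $[1,i]$. By \eqref{eq-C}, the corresponding limit measures at times $T\in[T_i,T_{i+1})$ give positive mass to every $\overline{V_k}$. So their support is $H$.
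\item[(iv)] By the choice of $\eps$, each $\mathbf b\in A_0^\Z$ has a unique realization $\pi(\mathbf b)$. By compactness, for every $\rho>0$ there is $q$ such that any point realizing $b_{-q}\cdots b_q$, with $b_0$ starting at time $0$, is within $\rho$ of $\pi(\mathbf b)$. In particular $\pi$ is continuous.
\end{description}

\smallskip
\textbf{Step 4: the classes $Z_1,\dots,Z_4$.}
Consider the sets of integers
$$I_0=\bigcup_j[2\,j!,\,2\,j!+j],\qquad I_1=\bigcup_j[(2j)!,(2j+1)!),\qquad J_0=\bigcup_j[j!,(1+t)j!).$$
The set $I_0$ has density zero, and $J_0$ has upper density at most $t$. Fact (i) applies to each of the four choices of $(I,J)$ below.

\emph{The class $Z_2$.} Take $(I,J)=(I_0,\emptyset)$, and let $\ba$ be generic for $\mathbb P$. The words $\hat\ba$ and $\ba$ differ on a set of density zero, and $C_i=o(i)$. By (iv), the Birkhoff averages of a continuous function $\varphi$ at $x_\ba$ converge to the integral of $\frac1n\sum_{j<n}\varphi\circ f^j\circ\pi$ for the uniform Bernoulli measure on $A_0^\Z$. Together with (ii), this gives $x_\ba\in Z_2$.

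\emph{The class $Z_3$.} Take $(I,J)=(I_1,\emptyset)$. Fact (ii) applies along $i=(2j)!$, and (iii) applies along $i=(2j+1)!$. So $x_\ba\in Z_3$.

\emph{The classes $Z_1$ and $Z_4$.} Take $(I,J)=(I_0,J_0)$ and $(I,J)=(\N,J_0)$ respectively. In the first case all measures in $V_f(x_\ba)$ are carried by $\hat\Lambda$, by (ii). In the second case they all have support $H$, by (iii), since each $P_k\setminus J_0$ has positive lower density.

It remains to obtain irregularity in these two cases. By \eqref{eq-C}, the runs of $a_*$ prescribed by $J_0$ occupy time intervals whose lengths are at least a fixed proportion of their starting times. If the empirical measures of $x_\ba$ converge, then the empirical measures over these intervals have the same limit. By (iv), this limit is the measure on the periodic orbit of $\pi(\cdots a_*a_*\cdots)$. By Lemma \ref{lem-Bowen}(2), such points form a set of zero entropy. Removing them does not affect the positive bound \eqref{eq-ent}. The remaining points lie in $Z_1$ and $Z_4$ respectively.

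Letting $t\to0$ and $h\to\htop(f,\Lambda)$ in \eqref{eq-ent} completes the proof. \qed

\subsection{Proof of Corollary \ref{corA}}
The measure $\mu$ is non-atomic, since otherwise $S_\mu$ would be a hyperbolic periodic orbit. Take $p$ and $\Lambda$ from Theorem \ref{thm-Katok}. The class $H(p)$ contains $S_\mu$, so it is not hyperbolic, and it equals $M$ if $S_\mu=M$. Apply Theorem \ref{thmA} and let $\eta\to0$. \qed

\section{Surface diffeomorphisms: proof of Theorem \ref{thmB}}\label{sec-B}

In this section $f$ is a $C^1$ diffeomorphism of a closed surface. The upper bound rests on the following statement.

\begin{Prop}\label{prop-isolation}
Let $H$ be a hyperbolic homoclinic class with $\htop(f,H)>h^*(f)$, and let $\mu$ be a non-atomic invariant measure on $H$. There are a compact neighbourhood $U$ of $H$ with $\bigcap_{j\in\Z}f^j(U)=H$, and an open set $Q$ meeting $S_\mu$, such that every orbit segment with both ends in $Q$ is contained in $U$.
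\end{Prop}

\subsection{Some lemmas}
Let $H$ and $\mu$ be as in the proposition. Since $H$ has positive entropy, both of its bundles are one-dimensional. Take $\eps$ small enough for Lemma \ref{lem-count} and for (H1) and (H2) on $H$. By Lemma \ref{lem-chain}(3), we may also assume that the closed $\eps$-neighbourhood $U$ of $H$ satisfies $\bigcap_jf^j(U)=H$.

\begin{Lem}\label{lem-interior}
There is a neighbourhood $U_0$ of $H$ such that every orbit segment in $U$ with both ends in $U_0$ lies in the interior of $U$.
\end{Lem}

\begin{proof}
Otherwise there are points $w_k\in\partial U$ on orbit segments in $U$ whose ends tend to $H$. Since $H$ is invariant and disjoint from $\partial U$, the times from $w_k$ to both ends tend to infinity. A limit of the $w_k$ lies in $\partial U$ and has its whole orbit in $U$, which is impossible.
\end{proof}

Fix $z_0\in S_\mu$, and take $r$ so small that $B=B_{z_0}\subset U_0$. Identify each box $B_v$ with $[-r,r]^2$. Let
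$$H_0=\{z\in H:d(z,z_0)<\theta,\ d(fz,fz_0)<\theta\}.$$
For $z\in H_0$, let $s_z$ and $u_z$ be the graphs in $B$ given by (H2). We need an inclination lemma for paths that are only continuous.

\begin{Lem}\label{lem-incl}
For every $\rho>0$ there is $m_0$ with the following property. Let $m\ge m_0$ and $z,f^mz\in H_0$. Let $\sigma$ be a path in $B$ on which $x-s_z(y)$ takes a value $\le-\rho$ and a value $\ge\rho$. Then $\sigma$ has a subpath $\sigma'$ such that:
\begin{description}
\item[(1)] $d(f^jw,f^jz)\le\eps$ for all $w\in\sigma'$ and $0\le j\le m$;
\item[(2)] $f^m(\sigma')$ lies in $B\cap\{|y-u_{f^mz}(x)|\le\rho\}$, and $x$ takes all values in $[-r/4,r/4]$ on it.
\end{description}
\end{Lem}

\begin{proof}
Take $m\ge2$, and put $v_0=v_m=z_0$ and $v_j=f^jz$ for $0<j<m$. This is a $\theta$-chain. Let $s^j,u^j$ be the graphs of the local manifolds of $f^jz$ in $B_{v_j}$, and put
$$\xi_j=x-s^j(y),\qquad \zeta_j=y-u^j(x).$$
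By (H1), $f$ maps $B_{v_j}$ into the strip $|y|\le r$ of the next chart, where $\xi_{j+1}$ is defined. It maps the graph of $s^j$ into the graph of $s^{j+1}$. Comparing the images of $(x,y)$ and $(s^j(y),y)$ gives
$$|\xi_{j+1}\circ f-L^u_j\xi_j|\le2\tau|\xi_j|\quad\text{on }B_{v_j},$$
where $L^u_j$ is the number in (H1). Let $\lambda^{-1}=\lambda_0^{-1}-2\tau>1$. Then $|\xi_{j+1}\circ f|\ge\lambda^{-1}|\xi_j|$, and $f$ either preserves all the signs or reverses all of them. The same argument for $f^{-1}$ gives $|\zeta_{j+1}\circ f|\le\lambda|\zeta_j|$ on $B_{v_j}\cap f^{-1}B_{v_{j+1}}$.

Put $t_j=\min\{\lambda^{-j}\rho,r/2\}$. Choose a subpath $\sigma_0$ of $\sigma$ joining the levels $\xi_0=\pm t_0$ inside $\{|\xi_0|\le t_0\}$. Suppose that $\sigma_j\subset B_{v_j}$ joins the levels $\xi_j=\pm t_j$. At the ends of $f(\sigma_j)$, the function $\xi_{j+1}$ has opposite signs and modulus at least $t_{j+1}$. So $f(\sigma_j)$ has a subpath $\sigma_{j+1}$ joining the levels $\xi_{j+1}=\pm t_{j+1}$ inside $\{|\xi_{j+1}|\le t_{j+1}\}$. This subpath lies in $B_{v_{j+1}}$, because $|s^{j+1}|\le r/10$.

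Let $\sigma'=f^{-m}(\sigma_m)$. Its iterates stay in the boxes, which gives (1). If $m$ is large in terms of $\rho$, then $t_m=r/2$ and $|\zeta_m|\le2r\lambda^m\le\rho$ on $\sigma_m$. This gives (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop-isolation}}\leavevmode

\textbf{Step 1: two quadrilaterals.}
Every local stable or unstable manifold is $\mu$-null. Indeed, its iterates in one time direction have the same measure and diameters tending to zero, and $\mu$ has no atoms. The graphs $s_z$, $z\in H_0$, are totally ordered, and at most six of them have fewer than three others on one side. Likewise, at most two of the graphs $u_z$ are extreme. Since $\mu(H_0)>0$, there are $z_1\in H_0\cap S_\mu$ and graphs of points of $H_0$ such that
$$s_{-3}<s_{-2}<s_{-1}<s_{z_1}<s_{+1}<s_{+2}<s_{+3},\qquad u_-<u_{z_1}<u_+.$$
For $i=1,3$ let
$$Q_i=\{(x,y)\in B:s_{-i}(y)\le x\le s_{+i}(y),\ u_-(x)\le y\le u_+(x)\}\subset[-r/10,r/10]^2.$$
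The boundary of $Q_i$ lies in the four graphs that define it. Let $Q$ be the interior of $Q_1$, which contains $z_1$.

Suppose, for a contradiction, that $w_0,f^\ell w_0\in Q$ and that the segment $w_0,\dots,f^\ell w_0$ is not contained in $U$. Let
$$G=\{w\in B\cap f^{-\ell}B:f^jw\notin U\text{ for some }0\le j\le\ell\}.$$
This set contains $w_0$ and is open in $B\cap f^{-\ell}B$. By Lemma \ref{lem-interior} it is also closed there. Points on the stable graphs stay in $U$ in the future, and points on the unstable graphs stay in $U$ in the past. Hence
\begin{equation}\label{eq-miss}
G\text{ misses the stable graphs, and }f^\ell(G)\text{ misses the unstable graphs.}
\end{equation}

\smallskip
\textbf{Step 2: an unstable arc in $G$ whose image crosses a stable graph.}
Join $f^\ell w_0$ to the graph of $u_+$ by a path $\gamma_0$ in $Q_1$. For instance, move upwards along the graph of a convex combination of $s_{-1}$ and $s_{+1}$. Follow $f^{-\ell}(\gamma_0)$ from $w_0$ for as long as it stays in $Q_1$. This initial part is connected, so it lies in $G$. By \eqref{eq-miss} it is not the whole path. It therefore ends at a point $w_1\in G\cap\partial Q_1$ with $f^\ell w_1\in Q_1$. By \eqref{eq-miss} again, $w_1$ lies on the graph of $u_+$ or of $u_-$. Write this graph as $u_{z^u}$, with $z^u\in H_0$.

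Now move from $w_1$ to the right along $u_{z^u}$, inside $Q_3$, up to the graph of $s_{+3}$. Let $\gamma$ be the maximal initial part of this arc with $f^\ell(\gamma)\subset Q_3$. By connectedness $\gamma\subset G$, so $\gamma$ does not reach the graph of $s_{+3}$. Hence $f^\ell(\gamma)$ ends on $\partial Q_3$. By \eqref{eq-miss}, it ends on the graph of $s_{+3}$ or of $s_{-3}$. It starts in $Q_1$, so its two ends lie strictly on opposite sides of the graph of $s_{+2}$ or of $s_{-2}$. Write that graph as $s_{z^s}$, with $z^s\in H_0$.

\smallskip
\textbf{Step 3: a free alphabet.}
Write $\gamma=\{(x,u_{z^u}(x)):x_1\le x\le x_2\}$, and let
$$N=\{(x,y):x_1\le x\le x_2,\ |y-u_{z^u}(x)|\le2\rho\}.$$
The arc $\gamma$ lies in the interior of $B\cap f^{-\ell}B$. So we can fix $\rho>0$ such that $N\subset G$, and such that $x-s_{z^s}(y)$ is at most $-2\rho$ on the $f^\ell$-image of one vertical side of $N$ and at least $2\rho$ on the image of the other. Let $\cD$ be the family of paths in $B$ on which $x-s_{z^s}(y)$ takes a value $\le-2\rho$ and a value $\ge2\rho$. Then $f^\ell$ maps every path in $N$ that joins its vertical sides to an element of $\cD$.

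Choose $\delta>0$ with the following properties. If $z\in H$ and $d(z,z^s)<\delta$, then $z\in H_0$ and $|s_z-s_{z^s}|\le\rho$. If $z\in H$ and $d(z,z^u)<\delta$, then $z\in H_0$ and $|u_z-u_{z^u}|\le\rho$. Let $m_0$ be given by Lemma \ref{lem-incl}. Call $(z,m)$ \emph{admissible} if
$$z\in H,\qquad m\ge m_0,\qquad d(z,z^s)<\delta,\qquad d(f^mz,z^u)<\delta.$$
To an admissible pair attach the letter of length $m+\ell$ with set
$$K_{z,m}=\{w:d(f^jw,f^jz)\le\eps\text{ for }0\le j\le m,\text{ and }f^mw\in N\}.$$
By Lemma \ref{lem-incl}, every path in $\cD$ has a subpath in $K_{z,m}$ whose $f^m$-image joins the vertical sides of $N$. Its $f^{m+\ell}$-image is then in $\cD$. By Lemma \ref{lem-free}, any countable set of admissible pairs is a free alphabet.

\smallskip
\textbf{Step 4: a measure with non-hyperbolic support.}
Fix $h$ with $h^*(f)<h<\htop(f,H)$. Apply Lemma \ref{lem-count} to get fine chains from $z^s$ to $z^u$. Shadow them, within less than $\min\{\delta,\eps\}$, by orbits in the locally maximal set $H$. For arbitrarily large $m$, this gives more than $e^{mh}$ admissible pairs $(z,m)$ with pairwise disjoint sets $K_{z,m}$. Let $A_0$ be such a family, with $m$ so large that $mh/(m+\ell)>h^*(f)$. Let $A$ consist of $A_0$ and a sequence of admissible pairs whose lengths tend to infinity.

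Proposition \ref{prop-measure} gives an ergodic measure $\nu$ with $h_\nu(f)>h^*(f)$ that charges the set of every letter. In particular $S_\nu$ contains arbitrarily long orbit segments in $U$. So it contains a full orbit in $U$, and $S_\nu\cap H\ne\emptyset$. It also meets $N\subset G$, and $G\cap H=\emptyset$, so $S_\nu\not\subset H$.

Since $h_\nu(f)>h^*(f)$, the set $S_\nu$ is hyperbolic by the definition of $h^*(f)$. Then $S_\nu\cup H$ is hyperbolic. It is chain transitive, being a union of two chain transitive sets that intersect. Writing $H=H(p)$, Lemma \ref{lem-chain}(2) gives $S_\nu\cup H\subset H(p)=H$. This contradiction proves the proposition. \qed

\subsection{Proof of Theorem \ref{thmB}}
If $\mu$ is ergodic and $S_\mu$ is not hyperbolic, then $\mu$-almost every point lies in $Z_5\subset NH(f)$. Also, if $x\in NH(f)$, every measure in $V_f(x)$ is carried by the compact invariant set $L^*(f)$. The two parts of Lemma \ref{lem-Bowen} and the variational principle give
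$$h^*(f)\le\htop(f,NH(f))\le\htop(f,L^*(f)).$$

Suppose that $\htop(f,L^*(f))>h^*(f)$. Then there is an ergodic measure $\mu$ with $S_\mu\subset L^*(f)$ and $h_\mu(f)>h^*(f)$. It is non-atomic, and $S_\mu$ is hyperbolic. By Lemma \ref{lem-chain}, there are a chain transitive hyperbolic set $\Lambda$ and a periodic point $p\in\Lambda$ with $S_\mu\subset\Lambda\subset H(p)$. We have $\htop(f,\Lambda)>h^*(f)$. If $H(p)$ were not hyperbolic, Theorem \ref{thmA}(b) would contradict the definition of $h^*(f)$. So $H=H(p)$ is hyperbolic, and Proposition \ref{prop-isolation} provides $U$ and $Q$.

The open set $Q$ meets $S_\mu\subset L^*(f)$, so it meets $\omega(x)$ for some $x\in NH(f)$. The orbit of $x$ visits $Q$ infinitely often, so it stays in $U$ after its first visit. Hence $\omega(x)\subset H$, contrary to $x\in NH(f)$. This proves \eqref{eq-VP}.

Now let $f$ be $C^{1+\alpha}$. Ergodic measures of positive entropy are hyperbolic, so Corollary \ref{corA} gives $\htop(f,Z_i)\ge h^*(f)$. Equality follows from $Z_i\subset NH(f)$ and \eqref{eq-VP}. The set $NH(f)\cap IR(f)$ lies between $Z_1$ and $NH(f)$, so it has the same entropy.

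Finally, a non-hyperbolic homoclinic class is the $\omega$-limit set of a point of $NH(f)$. It therefore lies in $L^*(f)$ and has entropy at most $h^*(f)$. Conversely, by Theorem \ref{thm-Katok}, each ergodic measure with positive entropy and non-hyperbolic support is carried by a non-hyperbolic homoclinic class. This gives the last equality. \qed

\section{Higher dimensions: proof of Theorem \ref{thmC}}\label{sec-C}

It suffices to treat $d=3$. For $d>3$, take the product with a north--south map of $S^{d-3}$. We modify the product of a horseshoe with a strong contraction, so that orbits can come back to the horseshoe, but only with strictly increasing return times.

\subsection{The diffeomorphism}
Fix a small $\delta>0$ and let $I=[-\delta,1+\delta]$. Let $g$ be Smale's $C^\infty$ horseshoe map of $S^2$, built on the square $I^2$ with two caps. We normalize it so that
$$g(u,s)=\begin{cases}(3u,\ s/3)&\text{on }R_0=[-\delta,\frac13+\delta]\times I,\\ (3-3u,\ 1-s/3)&\text{on }R_1=[\frac23-\delta,1+\delta]\times I.\end{cases}$$
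Its non-wandering set $\Omega(g)$ is hyperbolic. It consists of a source outside the capped square, a sink in the left cap, and a horseshoe in $[0,1]^2$. Let $\Gamma$ be the compact union of the left cap and $[-\delta,0]\times I$. Then $g(\Gamma)\subset\Gamma$.

Choose $\beta=3^{-k}<\delta$ with $k\in\N$, and put $J=[2\beta/3,\beta]$. Let $\chi:S^2\to[0,1]$ be smooth, equal to $1$ on $[-\beta,-\beta/3]\times[\frac23,1]$, and with support
$$\Delta\subset(-\delta,0)\times\left(\tfrac23-\tfrac\delta3,\,1+\tfrac\delta3\right)\subset g\big((1,1+\delta)\times I\big).$$
The set $\Delta$ is disjoint from $g(\Gamma)$, because $g$ is injective. It is also disjoint from $\Omega(g)$.

Choose smooth functions $\chi_0,\psi$ on $\R$ as follows. The function $\chi_0$ is supported in $[-3,3]$, equals $1$ on $[-1,1]$, and satisfies $|\chi_0'|\le1$. The function $\psi$ is supported in $[\beta/4,1]$, satisfies $0\le\psi(y)\le|y|$, and has $\psi(y)=y$ on $J$. Let $\Phi_t$ be the flow of a smooth vector field on $S^2$ that equals $\partial/\partial u$ on $I^2$. On $M=S^2\times(\R\cup\{\infty\})$, with $w=(u,s)$, define
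$$S_1(w,y)=(w,\ y-u\chi(w)\chi_0(y)),\qquad S_2(w,y)=(\Phi_{\psi(y)}(w),\ y),\qquad P=S_2\circ S_1.$$
These are $C^\infty$ diffeomorphisms, equal to the identity for $|y|\ge3$. The formulas give:
\begin{description}
\item[(P1)] $P(w,y)=(w,y)$ if $w\notin\Delta$ and $|y|\le\beta/4$.
\item[(P2)] If $w\in\Delta$, the $S^2$-coordinate of $P(w,0)$ lies in $\Gamma$. Indeed, $u$ is replaced by $u+\psi(-u\chi(w))\in[u,0]$.
\item[(P3)] $P(u,s,y)=(y,s,y-u)$ if $\chi(u,s)=1$, $0\le y\le\beta$ and $y-u\in J$.
\end{description}

Let $C$ and $L\ge1$ be Lipschitz constants for $P$ and $g$, and let $\delta_0=d(\Delta,g(\Gamma))>0$. Choose $\kappa=3^{-c}$, with $c\in\N$ so large that
$$3\kappa\le\beta/4,\qquad L\kappa\le1,\qquad 3CL\kappa<\delta_0.$$
Define
$$F_0(w,y)=(g(w),\kappa y),\qquad F=F_0\circ P.$$

\subsection{The invariant measures}
Every orbit with $y\ne\infty$ enters the forward invariant set $\Sigma=S^2\times[-3\kappa,3\kappa]$. By (P1), $F=F_0$ on $\Sigma\setminus\Delta'$, where $\Delta'=\Delta\times[-3\kappa,3\kappa]$.

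Suppose that an orbit makes three consecutive visits to $\Delta'$, at times $0$, $n$ and $n+n'$. At time $n$ we have $|y|\le3\kappa^n$. By (P2), the map $P$ sends this point to one whose $S^2$-coordinate is within $3C\kappa^n$ of $\Gamma$. Its image under $g^{n'}$ lies in $\Delta$, so
$$\delta_0\le3CL^{n'}\kappa^n.$$
If $n'\le n$, the right side is at most $3CL\kappa<\delta_0$. Hence $n'>n$.

So every orbit visits $\Delta'$ with frequency zero, and $\Delta'$ is null for every invariant measure. Consequently every $F$-invariant measure is $F_0$-invariant, and is carried by $\Omega_0=\Omega(g)\times\{0,\infty\}$. Since $F=F_0$ near $\Omega_0$, this is a hyperbolic set for $F$. Thus $h^*(F)=0$.

All periodic points of $F$ lie in $\Omega_0$. By Lemma \ref{lem-chain}(1), so does every hyperbolic $\omega$-limit set. Therefore every point whose orbit visits $\Delta'$ infinitely often belongs to $NH(F)$.

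\subsection{Irregular points with infinitely many returns}
Choose integers $n_0=1$ and $n_j\ge cn_{j-1}+k+3$, with $n_j/n_{j-1}\to\infty$. For $j\geq1$ consider binary words of length $n_j$ of the form
$$W_j=0^{\,cn_{j-1}+k}\;1\;V_j\;1.$$
The free blocks $V_1,V_2,\dots$ are read off consecutively from a sequence $\ba\in\{0,1\}^\N$.

Let $\iota_0(u)=u/3$ and $\iota_1(u)=1-u/3$ be the inverse branches of $g$ in the coordinate $u$. For a word $W=b_1\cdots b_n$, put $\iota_W=\iota_{b_1}\circ\dots\circ\iota_{b_n}$. If $u'\in[-\beta,-\beta/3]$, then $\iota_1(u')\in(1,1+\delta)$, and all further inverse images lie in $(0,1]$. The initial block of $W_j$ then gives
\begin{equation}\label{eq-cyl}
\iota_{W_j}(u')\in3^{-cn_{j-1}-k}\,[\tfrac23,1]=\kappa^{n_{j-1}}J .
\end{equation}

We claim that there are $(u_j,y_j)\in\kappa^{n_{j-1}}J\times J$, for $j\ge1$, such that
\begin{equation}\label{eq-rec}
u_{j+1}=\kappa^{n_j}y_j,\qquad u_j=\iota_{W_j}(u_{j+1}-y_{j+1}).
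\end{equation}
Given $(u_{j+1},y_{j+1})\in\kappa^{n_j}J\times J$, we have $u_{j+1}-y_{j+1}\in[-\beta,-\beta/3]$. By \eqref{eq-cyl}, the equations \eqref{eq-rec} then determine $(u_j,y_j)$ in the required set. So there are solutions of every finite length, and compactness gives an infinite one.

Let $s\in[0,1]$. Under $F_0$, the point $(u_j,s,y_j)$ follows the strips $R_0,R_1$ according to the word $W_j$, with $u>0$ during these $n_j$ steps. By (P1), $P$ fixes its iterates at the times $1,\dots,n_j-1$. After $n_j$ steps it arrives at
$$(u_{j+1}-y_{j+1},\ s',\ u_{j+1})\in\Delta',$$
where $s'\in[\frac23,1]$ because $W_j$ ends with $1$. By (P3), $P$ maps this point to $(u_{j+1},s',y_{j+1})$.

It follows that the $F$-orbit of $x_\ba=P^{-1}(u_1,0,y_1)$ is in $\Delta'$ at all the times $N_j=n_1+\dots+n_j$. In particular $x_\ba\in NH(F)$. Since $\Delta\subset R_0$ and each $W_j$ begins with $0$, the itinerary of this orbit through the disjoint compact strips $R_0,R_1$ agrees with $W_1W_2\cdots$ at all positive times.

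We have $N_j/n_j\to1$, and the proportion of free digits among the first $N_j$ digits tends to $1$. For almost every $\ba$, the frequency of visits to $R_1$ therefore tends to $1/2$ along the times $N_j$, and to $1/(2+2c)$ along the times $N_j+cn_j$. So $x_\ba$ is irregular. The proportion of free digits among the first $T$ digits has lower limit $1/(1+c)$. Lemma \ref{lem-mass} now gives
$$\htop(F,NH(F)\cap IR(F))\ge\frac{\log2}{1+c}>0,$$
which proves Theorem \ref{thmC}. \qed

\end{document}
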